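\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathcal A}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\numberwithin{equation}{section}

\begin{document}
\title[Free linear and quadratic forms]{A short proof of the characterization
of the semicircle law by free linear and quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Chistyakov, G\"otze and Lehner
which characterizes the semicircle law, among laws of finite variance, by the
freeness of a linear and a quadratic form. The main step shows directly that
the variables are bounded.
\end{abstract}
\maketitle

\section{Introduction}

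In Voiculescu's free probability theory, freeness takes the place of
independence and the semicircle law takes the place of the normal law; see
\cite{VDN,NS}. It is therefore natural to ask which of the classical
characterizations of the normal law \cite{KLR} have free versions. One of the
best known, proved in its general form by Kawata and Sakamoto \cite{KS} and by
Zinger \cite{Z51}, says that only normal samples have independent mean and
variance.

Hiwatashi, Nagisa and Yoshida \cite{HNY} found a free version for bounded
variables, valid for a class of linear forms $L$ and quadratic forms $Q$.
Lehner \cite{Le} extended it by means of cumulants. Chistyakov, G\"otze and
Lehner \cite{CGL} then replaced boundedness by finiteness of the variance. They
show that freeness of $L$ and $Q$ implies the existence of all moments, and
then appeal to \cite{Le}. The moments are gained one at a time, using
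subordination for free multiplicative convolution, expansions and integral
estimates for Krein functions, and a case analysis with H\"older's inequality.
For the sample mean and variance there is another route: Bo\.zejko and Bryc
\cite{BB} reduce this case to a regression problem, which Ejsmont, Franz and
Szpojankowski \cite{EFS} solve under a second moment assumption by additive
subordination. We know of no other proof for general forms.

In this note we prove the theorem of \cite{CGL} without analytic transforms or
cumulants. We start from the classical observation that one very large
variable makes both statistics large, which underlies Zinger's results on the
finiteness of moments \cite{Z58,KLR}. In the free setting it has a stronger
consequence. If the variables were unbounded, the Cauchy--Schwarz inequality
would show that the tail of one of them, viewed as a vector in $L^2$, lies
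almost entirely in the spectral subspace where $L$ is large, and also in the
one where $Q$ is large. But free projections of small trace are almost
orthogonal. So the variables are bounded, and a comparison of moments with a
semicircular family identifies their law.

Section~2 contains the statements and Section~3 lists the textbook facts that
we use. Two lemmas on projections are proved in Section~4, and the theorems are
deduced in Section~5.

\section{Results}

Throughout, $(\cA,\tau)$ is a tracial $W^*$-probability space, that is, a von
Neumann algebra with a faithful normal tracial state, and $\tilde\cA$ is the
$*$-algebra of closed densely defined operators affiliated with $\cA$. A
\emph{random variable} is a selfadjoint element of $\tilde\cA$. Elements of
$\tilde\cA$ are \emph{free} if the von Neumann algebras they generate are free.
For random variables it is equivalent, by Kaplansky's density theorem, to test
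freeness on their bounded continuous functions, as is done in \cite{CGL}. The
centered semicircle law of variance $\sigma^2$ has density
$(2\pi\sigma^2)^{-1}\sqrt{4\sigma^2-x^2}$ on $[-2\sigma,2\sigma]$; for
$\sigma=0$ it is understood to be $\delta_0$.

Given random variables $T_1,\dots,T_n$, a real matrix $A=(a_{jk})$ and a real
column vector $\mathbf b=(b_j)$, we write
\[
L=\sum_{j=1}^n b_jT_j,\qquad Q=\sum_{j,k=1}^n a_{jk}T_jT_k .
\]
The following statement is the main theorem of \cite{CGL}.

\begin{theorem}\label{main}
Suppose that $T_1,\dots,T_n$ are free and identically distributed, with
$\tau(T_1^2)<\infty$ and $\tau(T_1)=0$. Suppose that $A$ is symmetric and that
\begin{equation}\label{cond}
A\mathbf b=\mathbf 0,\qquad \sum_{j=1}^n b_j^m a_{jj}\ne0
\quad\text{for all } m\ge1 .
\end{equation}
Then $L$ and $Q$ are free if and only if the law of $T_1$ is semicircular.
\end{theorem}

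For $n\ge2$, the choice $b_j=1/n$, $a_{jk}=\delta_{jk}/n-1/n^2$ satisfies
\eqref{cond} and gives the following special case.

\begin{corollary}
Let $n\ge2$ and let $T_1,\dots,T_n$ be as in Theorem~\ref{main}. The mean
$\overline T=\frac1n\sum_jT_j$ is free from the variance
$\frac1n\sum_j(T_j-\overline T)^2$ exactly when the law of $T_1$ is
semicircular.
\end{corollary}

The main step is the next theorem. It strengthens the second theorem of
\cite{CGL}, which under the same hypotheses gives finiteness of all moments.

\begin{theorem}\label{bounded}
Suppose that $T_1,\dots,T_n$ are free and identically distributed, with
$\tau(T_1^2)<\infty$, and that $b_ja_{jj}\ne0$ for at least one $j$. If $L$ and
$Q$ are free, then $T_1,\dots,T_n$ are bounded.
\end{theorem}

\section{Auxiliary results. The trace and free variables}

We write $\norm{\cdot}$ for the operator norm, and $L^1(\tau)$, $L^2(\tau)$ for
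the usual noncommutative Lebesgue spaces \cite[Chapter~IX]{Ta}. Thus
$\norm{x}_2=\tau(x^*x)^{1/2}=\norm{x^*}_2$. For $x,y\in L^2(\tau)$ and
$a\in\cA$ we have $\tau(xy)=\tau(yx)$ and
\[
\abs{\tau(xy)}\le\norm{xy}_1\le\norm{x}_2\norm{y}_2,\qquad
\norm{ax}_2,\ \norm{xa}_2\le\norm{a}\,\norm{x}_2 .
\]
We need three standard properties of free random variables.

\smallskip
\textbf{(F1)} \emph{If $X,Y\in L^2(\tau)$ are free random variables, then
$\norm{XY}_2=\norm{X}_2\norm{Y}_2$.}
For bounded variables this is the identity
$\tau(X^2Y^2)=\tau(X^2)\tau(Y^2)$. In general, the bounded case shows that the
products of the spectral truncations of $X$ and $Y$ form a Cauchy sequence in
$L^2(\tau)$, and they converge to $XY$ in $L^1(\tau)$.

\smallskip
\textbf{(F2)} \emph{The trace of a word in bounded free random variables
$X_1,\dots,X_n$ is a polynomial, depending only on the word, in those moments
$\tau(X_j^r)$ for which $r$ is at most the number of occurrences of $X_j$.}
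This follows by induction on the length of the word, on expanding
$\tau\bigl(\prod_l(X_{j_l}^{r_l}-\tau(X_{j_l}^{r_l}))\bigr)=0$, where
$j_l\ne j_{l+1}$; see \cite[Lecture~5]{NS}.

\smallskip
\textbf{(F3)} \emph{If $S_1,\dots,S_n$ are free centered semicircular variables
of equal variance and $(u_{ij})$ is a real orthogonal matrix, then the variables
$\sum_ju_{ij}S_j$, $1\le i\le n$, are free.}
See \cite[Section~2.6]{VDN}, where such families are also constructed.

\section{Auxiliary results on projections}

The first lemma is well known, and the exact norm can be read off from the
distribution of $pqp$ computed in \cite[Section~3.6]{VDN}. We include a direct
proof. It uses the familiar device of sorting words by their first letter, as
in Voiculescu's norm estimate for free sums \cite{Vo}.

\begin{lemma}\label{angle}
If $p,q\in\cA$ are free projections, then
$\norm{pq}\le\tau(p)^{1/2}+\tau(q)^{1/2}$.
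\end{lemma}

\begin{proof}
Put $p_0=p-\tau(p)$ and $q_0=q-\tau(q)$. Let $H_p$ and $H_q$ be the closed spans
in $L^2(\tau)$ of the alternating words in $p_0,q_0$ that begin with $p_0$ and
with $q_0$, respectively. By freeness, the sum
$H=\mathbb C1\oplus H_p\oplus H_q$ is orthogonal. The unital $C^*$-algebra
generated by $p$ and $q$ acts on $H$ by left multiplication, faithfully and
hence isometrically. Let $E$ be the projection of $H$ onto $H_p$.

If $\eta\in\mathbb C1\oplus H_q$, then $p_0\eta\in H_p$ is orthogonal to $\eta$,
so that $\norm{p\eta}_2^2=\langle p\eta,\eta\rangle=\tau(p)\norm{\eta}_2^2$.
Likewise $\norm{q\eta}_2^2=\tau(q)\norm{\eta}_2^2$ for $\eta\in H_p$. Hence
$\norm{p(1-E)}\le\tau(p)^{1/2}$ and $\norm{Eq}=\norm{qE}\le\tau(q)^{1/2}$. Now
write $pq=p(1-E)q+pEq$.
\end{proof}

The second lemma says that the tail of $T_1$ is almost orthogonal to any
subspace on which a quadratic form containing $T_1^2$ is bounded.

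\begin{lemma}\label{tail}
Let $T_1,\dots,T_n\in L^2(\tau)$ be free identically distributed random
variables, and put $\xi_t=T_1\mathbf 1_{(t,\infty)}(\abs{T_1})$. Let
$R=\sum_{j,k}c_{jk}T_jT_k$ with $c_{11}\ne0$, and let $f\in\cA$ be a projection
for which $fR$ is bounded. Then there is a constant $C$ such that
\[
\norm{f\xi_t}_2\le Ct^{-1/2}\norm{\xi_t}_2\qquad\text{for all } t\ge1 .
\]
\end{lemma}

\begin{proof}
Write $\sigma=\norm{T_1}_2$, $e_j=\mathbf 1_{(t,\infty)}(\abs{T_j})$, $e=e_1$
and $\xi=\xi_t=T_1e$. Then $t\norm{e}_2\le\norm{\xi}_2$, and
$\norm{T_je_j}_2=\norm{\xi}_2$ for every $j$. We claim that
\begin{equation}\label{cross}
\abs{\tau(fT_jT_ke)}\le2\sigma\norm{e}_2\norm{\xi}_2
\qquad\text{whenever } (j,k)\ne(1,1).
\end{equation}
If $k=1$, then $j\ne1$, and Cauchy--Schwarz and (F1) give
\[
\abs{\tau(fT_jT_1e)}=\abs{\tau(ef\cdot T_j\xi)}
\le\norm{e}_2\norm{T_j\xi}_2=\sigma\norm{e}_2\norm{\xi}_2 .
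\]
If $k\ne1$, they give
\[
\abs{\tau(fT_jT_ke)}=\abs{\tau(efT_j\cdot T_ke)}
\le\norm{T_jfe}_2\norm{T_ke}_2=\sigma\norm{e}_2\norm{T_jfe}_2 ,
\]
and splitting $T_j=T_j(1-e_j)+T_je_j$ shows that
$\norm{T_jfe}_2\le t\norm{e}_2+\norm{\xi}_2\le2\norm{\xi}_2$. This proves
\eqref{cross}.

Now expand $\tau(fRe)=\sum_{j,k}c_{jk}\tau(fT_jT_ke)$. The term with $j=k=1$
equals $c_{11}\tau(f\xi^2)=c_{11}\norm{f\xi}_2^2$, while
$\abs{\tau(fRe)}\le\norm{fR}\,\norm{e}_2^2$. With $c=\sum_{j,k}\abs{c_{jk}}$ we
therefore obtain
\[
\abs{c_{11}}\,\norm{f\xi}_2^2
\le\norm{fR}\,\norm{e}_2^2+2c\sigma\norm{e}_2\norm{\xi}_2
\le\Bigl(\frac{\norm{fR}}{t^2}+\frac{2c\sigma}{t}\Bigr)\norm{\xi}_2^2 .
\qedhere
\]
\end{proof}

\section{Proofs of the main results}

\begin{proof}[\textbf{Proof of Theorem~\ref{bounded}}]
We may assume that $b_1a_{11}\ne0$. Fix $K$ so large that the projections
\[
p=\mathbf 1_{(K,\infty)}(L^2),\qquad q=\mathbf 1_{(K,\infty)}(QQ^*)
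\]
have trace at most $1/16$. They are free, so $\norm{pq}\le1/2$ by
Lemma~\ref{angle}. The operators $(1-p)L^2$ and $(1-q)Q$ are bounded, and both
$L^2$ and $Q$ are quadratic forms in which $T_1^2$ has a nonzero coefficient.
Thus Lemma~\ref{tail} applies to $f=1-p$ and to $f=1-q$. Since
$1=pq+(1-p)+p(1-q)$, there is a constant $C$ such that for all $t\ge1$
\[
\norm{\xi_t}_2
\le\norm{pq\xi_t}_2+\norm{(1-p)\xi_t}_2+\norm{(1-q)\xi_t}_2
\le\bigl(\tfrac12+Ct^{-1/2}\bigr)\norm{\xi_t}_2 .
\]
Hence $\xi_t=0$ for large $t$. This means that $T_1$ is bounded, and so are the
other $T_j$, which have the same law.
\end{proof}

It remains to treat bounded variables. For sufficiency we use the usual
rotation argument, as in \cite[Section~4]{Le}. For necessity we replace the
cumulant induction given there by a comparison of moments.

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
\emph{Sufficiency.} Let $T_1$ be semicircular. By \eqref{cond},
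$\mathbf b\ne\mathbf 0$. Choose a real orthogonal matrix $U=(u_{ij})$ whose
first row is proportional to $\mathbf b^t$. By (F3), the variables
$Y_i=\sum_ju_{ij}T_j$ are free. The form $L$ is a multiple of $Y_1$, and
$Q=\sum_{i,l}(UAU^t)_{il}Y_iY_l$. The first row and the first column of $UAU^t$
vanish, because $A$ is symmetric and $A\mathbf b=\mathbf 0$. So $Q$ is a
polynomial in $Y_2,\dots,Y_n$, and is free from $L$.

\emph{Necessity.} Let $L$ and $Q$ be free. Condition \eqref{cond} with $m=1$
shows that Theorem~\ref{bounded} applies, so the $T_j$ are bounded. In some
space $(\cA',\tau')$ take free centered semicircular variables $S_1,\dots,S_n$
of variance $\tau(T_1^2)$, and let $L',Q'$ be the forms in these variables with
the same coefficients as $L,Q$. By the first part, $L'$ and $Q'$ are free.

Put $d_r=\tau(T_1^r)-\tau'(S_1^r)$, so that $d_1=d_2=0$. Suppose that
$d_1=\dots=d_{m+1}=0$ for some $m\ge1$. By (F2), every word of length at most
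$m+2$ has the same trace in the $T_j$ as in the $S_j$, with the possible
exception of the pure powers $T_j^{m+2}$. The coefficient of $T_j^{m+2}$ in
$QL^m$ is $b_j^ma_{jj}$. Using the freeness of both pairs of forms, we get
\[
d_{m+2}\sum_{j=1}^nb_j^ma_{jj}
=\tau(QL^m)-\tau'(Q'L'^m)
=\tau(Q)\tau(L^m)-\tau'(Q')\tau'(L'^m)=0 ,
\]
where the last equality holds because $Q$ and $L^m$ have degree at most $m+1$.
By \eqref{cond}, $d_{m+2}=0$. By induction, the bounded variables $T_1$ and
$S_1$ have the same moments, and hence the same law.
\end{proof}

\end{document}
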